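\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.2in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}

\begin{document}

\title[Forms over regular local rings]{Forms of large rank over complete regular local rings of arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a complete regular local ring of dimension $n$ with algebraically closed residue field, possibly of mixed characteristic. Let $f$ be a form of degree $d$ over $R$. We show that $f$ has a nontrivial zero if its Birch rank is at least $(n+1)^nd^n$ at every non-closed point of $\Spec(R)$. The order of growth $d^n$ is best possible. This is a partial answer to the question whether the field of fractions of $R$ is a $C_n$ field.
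\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a complete regular local ring of dimension $n\geq 1$ with maximal ideal $\m$, algebraically closed residue field $k$ and field of fractions $F$. It is an old question whether $F$ is a $C_n$ field, i.e.\ whether every form of degree $d$ in more than $d^n$ variables over $F$ has a nontrivial zero. For $n=1$ this is a theorem of Lang (\cite{La}, see also \cite{G2}). For $F=k((x,y))$ the expected bound holds for diagonal forms (\cite{CDLR}). Quadratic forms in dimension two and higher are studied in (\cite{COP}, \cite{Hu}). Over any field where diagonal forms in sufficiently many variables are isotropic, Brauer's method applies to arbitrary forms, but its bounds grow very rapidly with $d$ (cf.\ \cite{BDS}).

The aim of this paper is to obtain a bound of the expected order $d^n$ in every dimension and every characteristic, including ramified mixed characteristic, under a condition on the singularities of the form. For a form $f$ in $N$ variables over a field, let $\rk(f)$ be the codimension in $\mathbb A^N$ of the common zeros of the partial derivatives of $f$. This is the rank used by Birch (\cite{Bi}). For a form $f$ over $R$ and a prime $\p$, let $f_\p$ be its image over the residue field $\kappa(\p)$. We prove the following (\ref{main}).

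\begin{theorem}\label{thm1}
Let $f\in R[X_1,\dots,X_N]$ be a form of degree $d\geq 2$. Suppose that $\rk(f_\p)\geq (n+1)^nd^n$ for every prime $\p\neq\m$. Then $f$ has a nontrivial zero over $F$.
\end{theorem}

Nothing is assumed at the closed point, where $f$ may vanish to any order, and the residue characteristic may divide $d$. The bound is optimal up to a factor depending only on $n$, as the following shows (\ref{example}).

\begin{theorem}\label{thm2}
Let $d\geq 2$ be invertible in $R$. Then there is a form $f$ of degree $d$ over $R$ with no nontrivial zero over $F$ and with $\rk(f_\p)\geq d^n-n+1$ for every prime $\p\neq\m$.
\end{theorem}

These results fall short of settling the $C_n$ question. The bound in (\ref{thm1}) carries the factor $(n+1)^n$, and forms which have small rank at some non-closed point are not covered.

We now outline the argument. A dimension count gives many vectors $v$ for which $f(v)$ lies in a prescribed power of $\m$. If $n=1$, one divides $v$ by a power of a parameter and passes to a limit. If $n\geq2$, the ideal generated by the coordinates of $v$ need not be principal, so no such division is possible. Moreover the Artin function, which compares approximate and exact solutions, need not be bounded by a linear function (\cite{Ro}). We therefore let the required precision depend on $v$. We look for an $\m$-primary ideal $\fb$ and a vector $v$ whose coordinates generate a reduction of $\fb$, with $f(v)$ in a fixed power of $\fb$. If a given $\fb$ fails, then many candidates $v$ vanish at one point of the blow-up of $\fb$, and this point defines a smaller ideal. Lech's inequality shows that the process stops. The theorem of Brian\c con--Skoda and a lemma of Tougeron then turn $v$ into an exact zero.

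The paper is arranged as follows. In \S2 we collect the facts from commutative algebra that we use. In \S3 we pass to a submodule on which the partial derivatives of $f$ can be bounded from below. In \S4 we construct $\fb$ and $v$. The two theorems are proved in \S5.

\section{Preliminaries}

Throughout the paper $R$, $\m$, $k$, $F$ and $n$ are as in the introduction. The length of an $R$-module $M$ is denoted by $\ell(M)$ and the integral closure of an ideal $I$ by $\overline I$. We refer to (\cite{HS}) for reductions and integral closure. An ideal $I\subseteq\fb$ is a \emph{reduction} of $\fb$ if $\fb\subseteq\overline I$. Since $k$ is infinite, every ideal of $R$ has a reduction generated by $n$ elements. We use the following results.

\smallskip
\noindent $\bullet$ (Valuative criterion) An element $x\in R$ lies in $\overline I$ if and only if $\nu(x)\geq\nu(I)$ for every discrete valuation $\nu$ of $F$ which is nonnegative on $R$.

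\noindent $\bullet$ (Northcott--Rees) Let $\fb$ be $\m$-primary and
$$P_\fb=\Proj\Big(\bigoplus_{i\geq0}\fb^i/\m\fb^i\Big).$$
Then $P_\fb$ is a projective $k$-scheme of dimension $n-1$. Elements $v_1,\dots,v_s\in\fb$ generate a reduction of $\fb$ if and only if their images in $\fb/\m\fb$ have no common zero on $P_\fb$.

\noindent $\bullet$ (Lech, \cite{Le}) The multiplicity of an $\m$-primary ideal $\fb$ of the regular ring $R$ satisfies $e(\fb)\leq n!\,\ell(R/\fb)$.

\noindent $\bullet$ (Brian\c con--Skoda, in the form of Lipman--Sathaye, \cite{LS}) If an ideal $J$ of a regular ring has a reduction generated by $n$ elements, then $\overline{J^{n+1}}\subseteq J^2$.

\begin{lemma}\label{length}
Let $\fb$ be an $\m$-primary ideal and $t\geq1$. Then
$$\ell(R/\fb^t)\leq (t+n-1)^n\,\ell(R/\fb).$$
\end{lemma}

\begin{proof}
Let $\q$ be a reduction of $\fb$ generated by $n$ elements. These form a regular sequence. Hence $\ell(R/\q)=e(\q)=e(\fb)$, and the associated graded ring of $\q$ is a polynomial ring in $n$ variables over $R/\q$. By Lech's inequality,
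$$\ell(R/\fb^t)\leq\ell(R/\q^t)=\binom{t+n-1}{n}e(\fb)\leq t(t+1)\cdots(t+n-1)\,\ell(R/\fb).\qedhere$$
\end{proof}

For $f\in R[X_1,\dots,X_N]$ and $v\in R^N$, let $J(v)$ be the ideal generated by the elements $\frac{\partial f}{\partial X_i}(v)$, $1\leq i\leq N$. The next lemma is due to Tougeron (\cite{To}). We include the proof.

\begin{lemma}\label{tougeron}
If $f(v)\in\m J(v)^2$, then there exists $v'\in R^N$ with $f(v')=0$ and $J(v')=J(v)$.
\end{lemma}

\begin{proof}
Let $g_i=\frac{\partial f}{\partial X_i}(v)$ and write $f(v)=\sum_{i,j}a_{ij}g_ig_j$ with $a_{ij}\in\m$. There are polynomials $Q_{hh'}$ over $R$ such that
$$f(v+w)=f(v)+\sum_i g_iw_i+\sum_{h,h'}w_hw_{h'}Q_{hh'}(w).$$
Substituting $w_i=\sum_j y_{ij}g_j$, we get
$$f(v+w)=\sum_{i,j}g_ig_j\big(a_{ij}+y_{ij}+P_{ij}(y)\big),$$
where $P_{ij}(y)=\sum_{h,h'}y_{hi}y_{h'j}Q_{hh'}(w)$ has no terms of degree less than $2$ in $y$. The map $y\mapsto(-a_{ij}-P_{ij}(y))$ is an $\m$-adic contraction on the set of $N\times N$ matrices with entries in $\m$. Since $R$ is complete, it has a fixed point. For the corresponding $w$, let $v'=v+w$. Then $f(v')=0$. Since $w_i\in\m J(v)$, the partial derivatives at $v$ and $v'$ agree modulo $\m J(v)$. By Nakayama's lemma, $J(v')=J(v)$.
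\end{proof}

We also regard $R$-modules of finite length as varieties over $k$, following Greenberg (\cite{G1}). If char$(k)=0$, choose a coefficient field in $R$. Then a module $M$ of finite length is a $k$-vector space of dimension $\ell(M)$. If char$(k)=p>0$, then $R$ is an algebra over the ring $W(k)$ of Witt vectors. As a $W(k)$-module, $M$ is a direct sum of modules $W_e(k)$, and the Witt coordinates identify $M$ with $k^{\ell(M)}$. In this case we allow $p$-power roots of coordinates in morphisms, i.e.\ we work with perfect varieties. This affects neither the Zariski topology nor dimensions.

For $\lambda\in k$, let $[\lambda]\in R$ be its lift to the coefficient field in the first case and its Teichm\"uller lift in the second. In both cases the following hold.

\smallskip
\noindent $\bullet$ $M$ is an affine space of dimension $\ell(M)$, and $R$-linear maps are morphisms.

\noindent $\bullet$ A submodule $M'\subseteq M$ is closed and irreducible, of codimension $\ell(M/M')$.

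\noindent $\bullet$ If $A$ is an Artinian quotient of $R$, then every polynomial over $A$ in $s$ variables defines a morphism $A^s\to A$.

\noindent $\bullet$ The map $k\times M\to M$, $(\lambda,v)\mapsto[\lambda]v$, is a morphism.

\smallskip
We call a nonempty closed subset of $M$ a \emph{cone} if it is stable under all $[\lambda]$, $\lambda\in k^*$. Every cone contains $0$. Since $k^*$ is connected, the irreducible components of a cone are cones.

\section{A lower bound for the Jacobian ideal}

In this section $f\in R[X_1,\dots,X_N]$ is a form of degree $d\geq2$. For a vector $v$ with entries in $R$, let $I(v)$ be the ideal generated by its coordinates.

\begin{prop}\label{subspace}
Let $s\geq1$. Suppose that $\rk(f_\p)\geq s+n-1$ for every prime $\p\neq\m$. Then there exist an $R$-linear map $\iota:R^s\to R^N$ and an integer $c\geq1$ such that
$$\m^c\,I(v)^{d-1}\subseteq\overline{J(\iota(v))}$$
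for all $v\in R^s$.
\end{prop}

\begin{proof}
Let $U=\Spec(R)\setminus\{\m\}$ and let $\Sigma_0\subseteq\mathbb P^{N-1}_U$ be the closed subset defined by the partial derivatives of $f$. The fibres of $\Sigma_0\to U$ have dimension at most $N-s-n$, and $\dim U=n-1$. Hence $\Sigma_0$ is empty or has dimension at most $N-s-1$.

We choose linear forms $L_1,\dots,L_{N-s}$ over $R$ one at a time, and put $\Sigma_j=\Sigma_{j-1}\cap\{L_j=0\}$. Suppose that $L_1,\dots,L_{j-1}$ have been chosen. The linear forms vanishing on a given irreducible component of $\Sigma_{j-1}$ form a proper submodule of the module of all linear forms. So do the linear forms whose reduction modulo $\m$ lies in the span of the reductions of $L_1,\dots,L_{j-1}$. By Nakayama's lemma, these finitely many submodules have proper images in $k^N$. Since $k$ is infinite, we can choose $L_j$ outside all of them.

The dimension of $\Sigma_j$ drops at each step until $\Sigma_j$ is empty. Thus $\Sigma_{N-s}=\emptyset$. Since the $L_j$ are linearly independent modulo $\m$, their common kernel is a free direct summand of $R^N$ of rank $s$. Let $\iota$ be an isomorphism of $R^s$ onto this kernel.

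Let $g_i=\frac{\partial f}{\partial X_i}\circ\iota\in R[Y_1,\dots,Y_s]$. Since $\Sigma_{N-s}=\emptyset$, every homogeneous prime containing $g_1,\dots,g_N$ contains $\m$ or $(Y_1,\dots,Y_s)$. Hence
$$\m^c\,(Y_1,\dots,Y_s)^e\subseteq(g_1,\dots,g_N)$$
for some $c\geq1$ and $e\geq d-1$. The $g_i$ are homogeneous of degree $d-1$. Taking the parts of degree $e$ and evaluating at $v$, we get
$$\m^c\,I(v)^e\subseteq J(\iota(v))\,I(v)^{e-d+1}.$$
We may assume that $v\neq0$. Then, for every discrete valuation $\nu$ of $F$ which is nonnegative on $R$,
$$c\,\nu(\m)+(d-1)\,\nu(I(v))\geq\nu(J(\iota(v))).$$
The proposition follows from the valuative criterion.
\end{proof}

\section{Approximate zeros and their ideals}

In this section we fix the following data:

\smallskip
\noindent $\bullet$ integers $a,t\geq1$ and $C=(t+n-1)^n$,

\noindent $\bullet$ an integer $s\geq C+n$,

\noindent $\bullet$ a form $h\in R[Y_1,\dots,Y_s]$ of positive degree,

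\noindent $\bullet$ $\ell_0=\ell(R/\m^a)$, $j_0=C\ell_0+1$ and $\mu=t(\ell_0+j_0)+1$,

\noindent $\bullet$ $V=(R/\m^\mu)^s$, regarded as a variety as in \S2.

\smallskip
No condition is placed on the singularities of $h$. All codimensions are taken in $V$. If $\fb$ is an ideal with $\ell(R/\fb)\leq\ell_0+j_0$, then $\m^{\ell_0+j_0}\subseteq\fb$, and hence both $\fb^t$ and $\m\fb$ contain $\m^\mu$. Thus, for $v\in\fb V$, it makes sense to say that $h(v)\in\fb^t$, or that the coordinates of $v$ generate a reduction of $\fb$. Neither condition depends on the lift of $v$ to $R^s$.

\begin{lemma}\label{equations}
Let $\fa\supseteq\fa'\supseteq\m^\mu$ be ideals of $R$ and $Z\subseteq V$ an irreducible cone with $h(Z)\subseteq\fa$. Then there exists an irreducible cone $Z'\subseteq Z$ such that

\noindent $1)$ $h(Z')\subseteq\fa'$,

\noindent $2)$ $\codim Z'\leq\codim Z+\ell(\fa/\fa')$.
\end{lemma}

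\begin{proof}
The form $h$ defines a morphism from $Z$ to $\fa/\fa'$, which has dimension $\ell(\fa/\fa')$. The fibre over $0$ contains $0$, and it is a cone because $h$ is homogeneous. By the theorem on the dimension of fibres, any irreducible component $Z'$ of this fibre satisfies $1)$ and $2)$.
\end{proof}

The next lemma is the key step. Requiring $s$ coordinates to lie in a smaller ideal imposes $s$ conditions on $\fb V$. On a cone which contains no reduction of $\fb$, it can be done with $n-1$ conditions.

\begin{lemma}\label{point}
Let $\fb$ be an $\m$-primary ideal with $\m^\mu\subseteq\m\fb$ and $Z\subseteq\fb V$ an irreducible cone. Suppose that there is no $v\in Z$ whose coordinates generate a reduction of $\fb$. Then there exist an ideal $\fb'\subset\fb$ and an irreducible cone $Z'\subseteq Z\cap\fb'V$ such that

\noindent $1)$ $\ell(\fb/\fb')=1$,

\noindent $2)$ $\codim Z'\leq\codim Z+n-1$.
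\end{lemma}

\begin{proof}
For a closed point $x$ of $P_\fb$, let $\fb_x$ be the set of elements of $\fb$ whose image in $\fb/\m\fb$ vanishes at $x$. Since $k$ is algebraically closed, $\fb_x$ is the inverse image of a hyperplane of $\fb/\m\fb$. Thus $\fb_x$ is an ideal with $\ell(\fb/\fb_x)=1$. Let
$$\Gamma=\{(v,x)\in Z\times P_\fb \mid v\in\fb_xV\}.$$
This set is closed, being defined by bilinear equations in the image of $v$ in $(\fb/\m\fb)^s$ and the homogeneous coordinates of $x$. By the hypothesis and the criterion of Northcott--Rees, the projection $\Gamma\to Z$ is surjective. Hence $\dim\Gamma\geq\dim Z$.

Since $\dim P_\fb=n-1$, some fibre $Z\cap\fb_xV$ of the projection $\Gamma\to P_\fb$ has dimension at least $\dim Z-(n-1)$. This fibre is a cone. Let $\fb'=\fb_x$ and let $Z'$ be an irreducible component of the fibre of maximal dimension.
\end{proof}

\begin{prop}\label{approx}
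There exist an $\m$-primary ideal $\fb\subseteq\m^a$ and $v\in R^s$ such that

\noindent $1)$ $I(v)$ is a reduction of $\fb$,

\noindent $2)$ $h(v)\in\fb^t$.
\end{prop}

\begin{proof}
Suppose that no such pair exists. We construct, for $0\leq j\leq j_0$, ideals $\fb_j\subseteq\m^a$ and irreducible cones $Z_j\subseteq\fb_jV$ such that

\smallskip
\noindent (a) $\ell(R/\fb_j)=\ell_0+j$,

\noindent (b) $h(Z_j)\subseteq\fb_j^t$,

\noindent (c) $\codim Z_j\leq s\ell_0+(n-1)j+\ell(R/\fb_j^t)$.

\smallskip
Let $\fb_0=\m^a$. Then $\fb_0V$ is an irreducible cone of codimension $s\ell_0$. Applying (\ref{equations}) to it, with $\fa=R$ and $\fa'=\fb_0^t$, we get $Z_0$.

Suppose that $\fb_j$ and $Z_j$ have been constructed and $j<j_0$. By (b) and our assumption, there is no $v\in Z_j$ whose coordinates generate a reduction of $\fb_j$. By (\ref{point}), there exist an ideal $\fb_{j+1}\subset\fb_j$ with $\ell(\fb_j/\fb_{j+1})=1$ and an irreducible cone $Z'\subseteq Z_j\cap\fb_{j+1}V$ of codimension at most $\codim Z_j+n-1$. Apply (\ref{equations}) to $Z'$, with $\fa=\fb_j^t$ and $\fa'=\fb_{j+1}^t$. We get an irreducible cone $Z_{j+1}\subseteq Z'$ with $h(Z_{j+1})\subseteq\fb_{j+1}^t$ and
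$$\codim Z_{j+1}\leq\codim Z_j+(n-1)+\ell(\fb_j^t/\fb_{j+1}^t).$$
Thus (a), (b) and (c) hold for $j+1$.

Since $Z_j\subseteq\fb_jV$, we have $\codim Z_j\geq s(\ell_0+j)$. By (\ref{length}), we have $\ell(R/\fb_j^t)\leq C(\ell_0+j)$. Hence (c) gives
$$s(\ell_0+j)\leq s\ell_0+(n-1)j+C(\ell_0+j),$$
that is, $(s-C-n+1)\,j\leq C\ell_0$. Since $s\geq C+n$, it follows that $j\leq C\ell_0$. For $j=j_0$ this is a contradiction.
\end{proof}

\section{The main theorem}

\begin{theorem}\label{main}
Let $R$ be a complete regular local ring of dimension $n\geq1$ with maximal ideal $\m$ and algebraically closed residue field. Let $f\in R[X_1,\dots,X_N]$ be a form of degree $d\geq2$ with $\rk(f_\p)\geq(n+1)^nd^n$ for every prime $\p\neq\m$. Then there exists $z\in R^N$ such that $f(z)=0$ and $J(z)$ contains a power of $\m$. In particular $z\neq0$, and $z$ defines a section of the smooth locus of the hypersurface $f=0$ over $\Spec(R)\setminus\{\m\}$.
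\end{theorem}

\begin{proof}
Let $t=(n+1)(d-1)+1$ and $b=(n+1)d$. Then $t+n-1=b-1$. Let $C=(b-1)^n$ and $s=C+n$.

We first check that $b^n\geq s+n-1$, i.e.\ that $b^n-(b-1)^n\geq2n-1$. For $n=1$ this is an equality. For $n\geq2$ the left side is at least $n(b-1)^{n-1}\geq2n$. Thus (\ref{subspace}) applies. Let $\iota:R^s\to R^N$ and $c$ be as in (\ref{subspace}), and let $a=c(n+1)+1$.

By (\ref{approx}) applied to $h=f\circ\iota$, there exist an $\m$-primary ideal $\fb\subseteq\m^a$ and $v\in R^s$ such that $I(v)$ is a reduction of $\fb$ and $f(\iota(v))\in\fb^t$. Let $J=J(\iota(v))$. Since $\fb\subseteq\overline{I(v)}$, by (\ref{subspace}) we have $\m^c\,\fb^{d-1}\subseteq\overline J$. Hence, by the theorem of Brian\c con--Skoda,
$$\m^{c(n+1)}\,\fb^{(n+1)(d-1)}\subseteq\overline{J^{n+1}}\subseteq J^2.$$
In particular $J$ contains a power of $\m$. Since $\fb\subseteq\m^a$, we get
$$f(\iota(v))\in\fb^t\subseteq\m\cdot\m^{c(n+1)}\,\fb^{(n+1)(d-1)}\subseteq\m J^2.$$
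By (\ref{tougeron}), there exists $z\in R^N$ with $f(z)=0$ and $J(z)=J$.

Since $d\geq2$, we have $J(z)\subseteq I(z)$. Therefore neither $z$ nor the gradient of $f$ at $z$ vanishes at any prime $\p\neq\m$. This gives the last assertion.
\end{proof}

We end by showing that the order of growth in (\ref{main}) cannot be lowered. The example is a perturbation of the classical anisotropic diagonal form in $d^n$ variables.

\begin{theorem}\label{example}
Let $d\geq2$ be invertible in $R$. Then there exists a form $f$ of degree $d$ in $d^n$ variables over $R$ which has no nontrivial zero over $F$ and satisfies $\rk(f_\p)\geq d^n-n+1$ for every prime $\p\neq\m$.
\end{theorem}

\begin{proof}
Let $x_1,\dots,x_n$ be a regular system of parameters of $R$. Choose real numbers $w_1,\dots,w_n\in[1,2]$ which are linearly independent over $\mathbb Q$. Let $\nu$ be the monomial valuation of $F$ with $\nu(x_i)=w_i$. Its value group is $\Lambda=\bigoplus_i\mathbb Zw_i$.

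Let $N=d^n$ and let $m_1,\dots,m_N$ be the monomials $x_1^{e_1}\cdots x_n^{e_n}$ with $0\leq e_i<d$. Their values are distinct modulo $d\Lambda$ and are less than $2nd$.

We choose $c_j\in m_j+\m^{2nd}$ successively, so that the following holds: if a prime $\p\neq\m$ contains $r$ of the elements $c_1,\dots,c_j$, then $\p$ has height at least $r$. Suppose that $c_1,\dots,c_{j-1}$ have been chosen. Consider the primes other than $\m$ which are minimal over an ideal generated by a subset, possibly empty, of $\{c_1,\dots,c_{j-1}\}$. There are finitely many of them, and none contains $\m^{2nd}$. By prime avoidance for cosets, there is an element $c_j\in m_j+\m^{2nd}$ lying in none of them. This choice preserves the stated property.

Let $f=c_1X_1^d+\dots+c_NX_N^d$. A prime $\p\neq\m$ has height at most $n-1$, and hence contains at most $n-1$ of the $c_j$. Since $d$ is a unit, $\rk(f_\p)\geq N-n+1$.

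Since $\nu(\m^{2nd})\geq2nd$, we have $\nu(c_j)=\nu(m_j)$. Thus, for any nonzero $z\in F^N$, the nonzero terms $c_jz_j^d$ have distinct values, and $f(z)\neq0$.
\end{proof}

\begin{remark}
The hypothesis on the rank is used only in (\ref{subspace}). If $f$ has small rank along a closed subset of positive dimension, then $\m^c$ has to be replaced there by a power of the ideal of that subset. The conditions imposed in (\ref{approx}) then have infinite codimension, and the count in its proof no longer applies. We do not know how to treat this case.
\end{remark}

\end{document}
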